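\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\ad}{ad}

\title{\normalsize{\bf A SHORT PROOF OF A THEOREM ON LOCALLY GRADED\\
GROUPS WITH ENGEL WORD-VALUES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a power of a multilinear commutator word. Shumyatsky, Tortora and
Tota showed that if the values of $w$ in a locally graded group are all
$n$-Engel, then they generate a locally nilpotent subgroup. We give a short
proof. It rests on an elementary fact: in a group generated by finitely many
Engel elements, every normal subgroup with nilpotent quotient is finitely
generated.
\end{abstract}

\section{Introduction}

For a group-word $w$ and a group $G$, we write $w(G)$ for the verbal subgroup,
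the one generated by the values that $w$ takes in $G$. The {\it multilinear
commutators} are defined recursively: a single variable is such a word, and so
is $[v_1,v_2]$ whenever $v_1$ and $v_2$ are multilinear commutators with no
variable in common. The basic examples are the lower central words
$\gamma_k=[x_1,\dots,x_k]$ and the derived words $\delta_k$, where
$\delta_0=x_1$ and $\delta_{k+1}$ is the commutator of two copies of $\delta_k$
in disjoint sets of variables. Their verbal subgroups are the terms
$\gamma_k(G)$ and $G^{(k)}$ of the lower central and the derived series.

Put $[x,_0y]=x$ and $[x,_{i+1}y]=[[x,_iy],y]$. We say that $y\in G$ is a (left)
{\it Engel element} if for each $x\in G$ some $[x,_iy]$ is trivial, and that $y$
is {\it $n$-Engel} if $[x,_ny]=1$ for all $x\in G$. A group is {\it locally
graded} if each of its non-trivial finitely generated subgroups has a
non-trivial finite quotient.

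Wilson \cite{w} used Zelmanov's work on the restricted Burnside problem to show
that residually finite $n$-Engel groups are locally nilpotent, and Kim and
Rhemtulla \cite{kr} carried this over to locally graded groups. The subject of
this note is the following generalization, due to Shumyatsky, Tortora and Tota
\cite{STT}.

\begin{thm}\label{main}
Let $w=v^m$, where $v$ is a multilinear commutator word and $m\geq1$, and let
$n\geq1$. Suppose that every $w$-value in a locally graded group $G$ is
$n$-Engel. Then $w(G)$ is locally nilpotent.
\end{thm}

The residually finite case and the case $m=1$ had been settled by Bastos,
Shumyatsky, Tortora and Tota \cite{BSTT}. To pass from residually finite to
locally graded groups one wants to know that a certain normal subgroup is
finitely generated. This is available when the group is generated by a normal
commutator-closed set of Engel elements (see \cite{BSTT} and the later paper
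\cite{BMTT}), but for $m>1$ a commutator of $w$-values need not be a $w$-value.
The proof in \cite{STT} gets round this by treating $v=\delta_k$ separately and
through several nested inductions. On top of the residually finite case, it uses
a local finiteness criterion for groups that are residually of bounded Fitting
height (a further application of Zelmanov's methods), the theorem of Longobardi,
Maj and Smith on quotients of locally graded groups, and Plotkin's theorem on
Engel elements.

None of these additional steps is needed. We show in Lemma \ref{fg} that the
required finite generation holds in {\it every} group generated by finitely many
Engel elements, with no assumption on words or commutators. Granted the
residually finite result \cite[Proposition 14]{BSTT}, which \cite{STT} takes as
known, this lemma and the few lines of Proposition \ref{graded} are the entire
proof. We nevertheless prove that result too, in the form of Proposition
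\ref{stable}, so that no statement of \cite{BSTT} or \cite{STT} is assumed. For
that part we rely, as \cite{BSTT} does, on the general theorems of Zelmanov,
Wilson--Zelmanov, Lazard and Tits.

The shape of $w$ matters only in Proposition \ref{stable}. We do not settle the
question, raised in \cite{STT}, of whether the theorem holds for all words.

\section{The proof}

We use freely that a finitely generated nilpotent group is residually finite,
satisfies the maximal condition on subgroups, and has all its subgroups
subnormal \cite[Chapter 5]{Rob}. Two classical theorems on Engel elements are
recalled first.

\begin{lem}\label{classical}
A group generated by finitely many Engel elements is nilpotent in each of the
following cases.
\begin{enumerate}
\item[$(i)$] It is soluble. {\rm (Gruenberg, \cite[12.3.3]{Rob})}
\item[$(ii)$] It satisfies the maximal condition, as happens in particular if it
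is finite-by-nilpotent. {\rm (Baer, \cite[12.3.7]{Rob})}
\end{enumerate}
\end{lem}

The next lemma is the main point of the note. The case $N=G'$ is contained in
\cite[Lemma 4]{BSTT}. The proof joins two old devices. One, from the usual proof
of Baer's theorem, enlarges a subgroup by an Engel element that normalizes it.
The other is the familiar argument for kernels with cyclic quotient (compare
\cite{Mi}, \cite{kr} and \cite[Exercise 12.3.6]{Rob}).

\begin{lem}\label{fg}
Let $G$ be a group generated by finitely many Engel elements, and let $N$ be a
normal subgroup such that $G/N$ is nilpotent. Then $N$ is finitely generated.
\end{lem}

\begin{proof}
Let $E$ be the set of all Engel elements of $G$; it is invariant under
conjugation. Consider the family of subgroups $H$ satisfying
$H=N\langle H\cap E\rangle$, and note that $N$ belongs to it. Suppose that $N$ is
not finitely generated. As $G/N$ satisfies the maximal condition, we can choose
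$H$ maximal among the members of the family that are not finitely generated.
Then $H\neq G$, and so $E\not\subseteq H$.

Since $G/N$ is nilpotent, there is a chain
$H=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_r=G$. Let $j\geq1$
be least such that $H_j$ contains an element $y\in E\setminus H$. Then
$H\cap E=H_{j-1}\cap E$. This set is normalized by $y$, and therefore so is $H$.
The subgroup $K=H\langle y\rangle$ belongs to the family and is larger than $H$,
so it is finitely generated. Hence $K=\langle A,y\rangle$ for some finite subset
$A$ of $H$, and we may include in $A$ a generator of $H\cap\langle y\rangle$. Set
\[
B=\langle\,[a,_iy]\mid a\in A,\ i\geq0\,\rangle\leq H.
\]
As $y$ is Engel, $[a,_iy]=1$ for all large $i$, so $B$ is finitely generated. The
identity
\[
[a,_iy]^y=[a,_iy]\,[a,_{i+1}y]
\]
shows that $B^y\leq B$ and, by descending induction on $i$, that each $[a,_iy]$
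lies in $B^y$. Thus $B^y=B$ and $K=B\langle y\rangle$. Dedekind's law now gives
$H=B(H\cap\langle y\rangle)=B$, contrary to the choice of $H$.
\end{proof}

With this lemma, the argument used for $m=1$ in \cite[Theorem B]{BSTT} becomes
available in general.

\begin{pro}\label{graded}
Let $G$ be a locally graded group generated by finitely many Engel elements. If
$\gamma_i(G)=\gamma_{i+1}(G)$ for some $i$, then $G$ is nilpotent.
\end{pro}

\begin{proof}
The subgroup $R=\gamma_i(G)$ has trivial image in every nilpotent quotient of
$G$, and it is finitely generated by Lemma \ref{fg}. If $R\neq1$, then $R$ has a
subgroup of finite index $t>1$. Being finitely generated, $R$ has only finitely
many subgroups of index $t$. Their intersection $M$ is normal in $G$, and $R/M$
is finite and non-trivial. But $G/M$ is nilpotent by Lemma
\ref{classical}~$(ii)$, a contradiction.
\end{proof}

It remains to see why the lower central series becomes stationary, and here the
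standard Lie methods enter. For a group $H$ and a prime $p$, let
\[
D_i=\prod_{jp^s\geq i}\gamma_j(H)^{p^s}\qquad(i\geq1)
\]
be the Zassenhaus series. One has $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$,
and group commutation turns $\bigoplus_i D_i/D_{i+1}$ into a graded Lie algebra
over $\mathbb F_p$. Its subalgebra generated by $D_1/D_2$ is denoted by $L_p(H)$.
We quote the following general results.

\begin{lem}\label{lie}
With this notation, the following hold.
\begin{enumerate}
\item[$(i)$] If $x\in D_i$, then $(\ad xD_{i+1})^p=\ad(x^pD_{pi+1})$.
{\rm (Lazard, \cite{la1})}
\item[$(ii)$] If $H$ satisfies a non-trivial law, then $L_p(H)$ satisfies a
polynomial identity. {\rm (Wilson and Zelmanov, \cite{wz})}
\item[$(iii)$] A Lie algebra with a polynomial identity is nilpotent if it has a
finite set of generators all commutators in which, including the generators
themselves, are ad-nilpotent. {\rm (Zelmanov, \cite[Theorem 1.1]{ze})}
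\item[$(iv)$] If $H$ is finitely generated and residually a finite $p$-group, and
$L_p(H)$ is nilpotent, then the pro-$p$ completion of $H$ is $p$-adic analytic,
and so $H$ is linear over $\mathbb Q_p$.
{\rm (Lazard, \cite{la2}; see \cite[Interlude A]{DDMS})}
\item[$(v)$] A linear group in characteristic $0$ satisfying a non-trivial law
has a soluble normal subgroup of finite index. {\rm (Tits, \cite{ti})}
\end{enumerate}
\end{lem}

The following proposition amounts to \cite[Proposition 14]{BSTT} for the
residually finite group $G/\bigcap_i\gamma_i(G)$. We follow the proof given
there, including Wilson's reduction to one prime at a time \cite{w}, except that
Lemma \ref{fg} makes the study of ascending series with locally soluble factors
unnecessary.

\begin{pro}\label{stable}
Let $w=v^m$ and $n$ be as in Theorem \ref{main}. Let $G$ be a group generated by
finitely many Engel elements, and suppose that every $w$-value in $G$ is
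$n$-Engel. Then $\gamma_i(G)=\gamma_{i+1}(G)$ for some $i$.
\end{pro}

\begin{proof}
We begin with two well-known remarks. For all large $k$, every $\delta_k$-value
is a $v$-value: this is clear if $v$ is a variable, and it passes from $v_1$ and
$v_2$ to $[v_1,v_2]$ because these words share no variable. Fix such a $k$.
Secondly, a commutator of two $\delta_k$-values is again a $\delta_k$-value,
since $\delta_{k+1}=\delta_k([x_1,x_2],[x_3,x_4],\dots)$.

Let $p$ be a prime, and let $P$ be the quotient of $G$ by the intersection of its
normal subgroups of finite $p$-power index. Then $P$ inherits the hypotheses on
$G$, and we claim that it is nilpotent. Put $H=P^{(k)}$. By Lemma
\ref{classical}~$(i)$ the group $P/H$ is nilpotent. So, by Lemma \ref{fg}, $H$ is
generated by finitely many $\delta_k$-values $h_1,\dots,h_d$ of $P$.

A Lie commutator of weight $i$ in the generators $h_1D_2,\dots,h_dD_2$ of
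$L_p(H)$ has the form $a=hD_{i+1}$, where $h\in D_i$ is the corresponding group
commutator in $h_1,\dots,h_d$. By the two remarks, $h^m$ is $n$-Engel. Write
$m=qr$, with $q$ a power of $p$ and $r$ prime to $p$. Lemma \ref{lie}~$(i)$ gives
\[
r(\ad a)^q=\ad(h^mD_{qi+1}),
\]
and the $n$-th power of the right-hand side is zero. Hence $a$ is ad-nilpotent.
Moreover, $H$ satisfies the non-trivial law $[y,_nw]\equiv1$, where $y$ is a new
variable. Applying parts $(ii)$--$(v)$ of Lemma \ref{lie} in turn, we find a
soluble normal subgroup $S$ of finite index in $H$. Take $S$ of least possible
index. Then it is the largest soluble normal subgroup of $H$, so it is normal in
$P$. The quotient $P/S$ is finite-by-nilpotent, hence nilpotent by Lemma
\ref{classical}~$(ii)$. Thus $P$ is soluble, and the claim follows from Lemma
\ref{classical}~$(i)$.

Consequently, for each prime $p$ there is an integer $c_p\geq1$ such that all
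finite $p$-quotients of $G$ have class less than $c_p$. Consider the finitely
generated abelian groups $A_i=\gamma_i(G)/\gamma_{i+1}(G)$. If $A_i\neq A_i^p$,
then the residually finite nilpotent group $(G/\gamma_{i+1}(G))/A_i^p$ has a
finite quotient $F$ in which $\gamma_i(F)$ is a non-trivial $p$-group. The Sylow
$p$-subgroup of $F$ is then a quotient of $G$ of class $i$, and so $i<c_p$. It
follows that $A_i$ is finite of order prime to $p$ whenever $i\geq c_p$.

In particular $A_{c_2}$ has finite order, say $e$. Since $A_{i+1}$ is an image of
$A_i\otimes A_1$ \cite[5.2.5]{Rob}, we have $A_i^e=1$ for all $i\geq c_2$. Choose
$i\geq c_2$ such that $i\geq c_p$ for every prime $p$ dividing $e$. Then $A_i$
has order prime to $e$ and exponent dividing $e$, so $A_i=1$.
\end{proof}

The theorem follows by putting the two propositions together.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Every finite subset of $w(G)$ lies in a subgroup $W$ generated by finitely many
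$w$-values of $G$, and these are Engel elements of $W$. The group $W$ is locally
graded, and its own $w$-values are $n$-Engel. By Proposition \ref{stable} we have
$\gamma_i(W)=\gamma_{i+1}(W)$ for some $i$, and by Proposition \ref{graded} the
group $W$ is nilpotent.
\end{proof}

\end{document}
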